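\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\anti}{\mathcal{S}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[$*$-Representations of quantized flag manifolds]{Irreducible
$*$-representations of\\ quantized flag manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Stokman and Dijkhuizen that the
Schubert cells of a flag manifold label the irreducible $*$-representations
of its quantized function algebra. The proof covers all generalized flag
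manifolds at once, and includes the factorization of the algebra and the
equality of its two natural $C^*$-norms. It rests on Frobenius reciprocity
and one operator identity. No prior classification of $*$-representations
is assumed.
\end{abstract}
\maketitle

\section{Introduction}
Let $U$ be a compact, connected, simply connected simple Lie group with Weyl
group $W$. To every $\sigma\in W$ Soibel'man \cite{S} attached a
$*$-representation $\pi_\sigma$ of the quantized function algebra $\C_q[U]$,
and he proved that all irreducible $*$-representations are twists of these by
points of a maximal torus. For a generalized flag manifold $U/K_S$ the
symplectic leaves are the Schubert cells (Lu \& Weinstein \cite{LW}). One
therefore expects the irreducible $*$-representations of the subalgebra
$\C_q[U/K_S]$ to be the $\pi_\sigma$ with $\sigma$ in the set $W^S$ of minimal
coset representatives.

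Stokman \& Dijkhuizen \cite[\S6]{SD} proved this statement for a certain
factorized subalgebra $A_S\subset\C_q[U/K_S]$. They also showed that the
inclusion is an equality for the full flag manifold and for the maximal
parabolic Gel'fand pairs. For the latter they used the
Parthasarathy--Ranga Rao--Varadarajan (PRV) conjecture, proved by Kumar and
Mathieu, and a case by case inspection of spherical weights. In these cases
they concluded that the universal $C^*$-norm of $\C_q[U]$ restricts to that of
$\C_q[U/K_S]$.

Later work removed the restriction on $S$. Stokman \cite{St} obtained
$A_S=\C_q[U/K_S]$ from the classifications in \cite{S} and \cite{SD} and the
Stone--Weierstrass theorem for type I $C^*$-algebras. Heckenberger \& Kolb
\cite{HK} derived the same equality from its classical counterpart, which they
proved by algebraic geometry. The most economical route to the classification
that we know of is the one noted by Neshveyev \& Tuset \cite[\S2]{NT}. There
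the coamenability of the quantum group gives the equality of the two norms,
and one then applies Soibel'man's classification together with the results on
restriction in \cite[\S5]{SD}.

Here we prove directly, for every $S$, that $A_S=\C_q[U/K_S]$, that the
$\pi_\sigma$ ($\sigma\in W^S$) are irreducible and mutually inequivalent on
this algebra, and that each of its $*$-representations is a direct sum of
copies of them. The equality of the norms is then immediate. Our inputs are
three textbook facts on finite-dimensional modules, listed in section 2, and
the spectral theorem. We do not use Soibel'man's classification,
coamenability, the PRV conjecture, the classical limit, the universal
$R$-matrix, or the structure theory of $C^*$-algebras.

There are two sources of simplification. On the algebraic side, one
reciprocity lemma yields both the factorization and the only commutation
relation that we need. On the analytic side, that relation leads to the
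identity \eqref{key}, by which a factor $cc^*$ can be extracted from the middle
of a product of any length, $c$ being a suitable matrix coefficient. The
identity produces, in any $*$-representation, a vector whose state is
explicitly known. Applied to an arbitrary representation this gives
completeness, and applied to a subrepresentation of $\pi_\sigma$ it gives
irreducibility. Several steps of \cite[\S\S5--6]{SD} thus become unnecessary:
the comparison of different highest weights, the compactness and discreteness
of spectrum, the study of joint eigenspaces, and the separate analysis needed
for irreducibility.

Some of the ideas are old. The plan of choosing a lowest non-vanishing matrix
coefficient, passing to the top of a spectrum and comparing states comes from
\cite{S} and \cite{SD}, and instances of \eqref{key} involving four matrix
coefficients appear in \cite[\S6]{SD}. A single highest weight is used in
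\cite{St} and \cite{HK}. The commutation relation is a form of the standard
one (cf.\ \cite{S}, \cite[\S9.1]{J}). The mechanism in our proof of the
factorization is that of the classical multiplicity formula of \cite{PRV},
which is much more elementary than the PRV conjecture; compare
\cite[Ch.\ 23]{L}, and \cite[Prop.\ 9.2.2]{J} for the factorization of
$\C_q[U]$. Finally, Proposition \ref{explicit} is Soibel'man's, and we prove it
by the induction found in De Commer \& Neshveyev \cite[Prop.\ 1.7]{DN}. These
references are for attribution only, since all the proofs are given below.

Section 2 fixes the notation and contains the reciprocity lemma. The
commutation relation and the factorization are deduced from it in section 3.
In section 4 we evaluate $\pi_\sigma$ on certain matrix coefficients, and in
section 5 we prove the operator identity and the classification.

\section{Preliminaries on modules and matrix coefficients}
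Our conventions are those of \cite{SD}. Let $\g$ be the complexified Lie
algebra of $U$, with simple roots $\alpha_i$, fundamental weights $\varpi_i$
and simple reflections $s_i\in W$ ($1\leq i\leq r$). Write $P$ for the weight
lattice, $P_+$ for the dominant weights, $\leq$ for the dominance order and
$(\cdot,\cdot)$ for the $W$-invariant inner product. Fix $0<q<1$ and put
$q_i:=q^{(\alpha_i,\alpha_i)/2}$. The generators $E_i$, $F_i$, $K_i^{\pm1}$ of
the Hopf $*$-algebra $U_q(\g)$ satisfy, among other relations,
\begin{gather*}
E_iF_j-F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad
K_i^*=K_i,\qquad E_i^*=q_i^{-1}F_iK_i,\\
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\quad
\Delta K_i=K_i\otimes K_i.
\end{gather*}
The antipode is denoted by $\anti$ and the counit by $\varepsilon$. Let $U^+$,
$U^-$ and $U_q(\mathfrak{b}_+)$ be the subalgebras generated by the $E_i$, by
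the $F_i$, and by the $E_i$ and $K_i^{\pm1}$, respectively.

By a \emph{module} we mean a finite-dimensional left $U_q(\g)$-module
$M=\bigoplus_{\mu\in P}M_\mu$, where $K_i$ acts on $M_\mu$ by
$q^{(\mu,\alpha_i)}$. Let $V(\Lambda)=U^-v_\Lambda$ be the irreducible module
with highest weight $\Lambda\in P_+$. We use the following standard facts
(see \cite[Ch.\ 10]{CP} or \cite{VY}, and \cite[4.3.6]{J} for the last one).
\begin{itemize}
\item[{\bf (a)}] Every module has an inner product, linear in the first
variable, with $(X\xi,\eta)=(\xi,X^*\eta)$. In any module, a non-zero vector of
weight $\Lambda$ killed by all $E_i$ generates a copy of $V(\Lambda)$.
\item[{\bf (b)}] Every weight $\mu$ of $V(\Lambda)$ satisfies
$(\mu,\mu)\leq(\Lambda,\Lambda)$. Equality holds exactly for
$\mu\in W\Lambda$, and each of these weights has multiplicity one.
\item[{\bf (c)}] The dual module $V(\Lambda)^*$, with action
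$Xf=f\circ\anti(X)$, equals $U^+f_\Lambda$, where
$f_\Lambda:=(\cdot,v_\Lambda)$ has weight $-\Lambda$. The annihilator of
$f_\Lambda$ in $U^+$ is $\sum_iU^+E_i^{(\Lambda,\alpha_i^\vee)+1}$.
\end{itemize}
We take $v_\Lambda$ of norm one, and give tensor products the product inner
product.

The Hopf $*$-algebra $\C_q[U]\subset U_q(\g)^*$ is spanned by the matrix
coefficients $C_{\xi;\eta}(X):=(X\eta,\xi)$ of modules. If $u$ runs through an
orthonormal basis, then
\begin{gather}
C_{\xi;\eta}C_{\xi';\eta'}=C_{\xi\otimes\xi';\eta\otimes\eta'},\qquad
\Delta(C_{\xi;\eta})=\sum_uC_{\xi;u}\otimes C_{u;\eta},\label{product}\\
C_{\xi;\eta}^*(X)=(\anti(X)\xi,\eta),\qquad
\sum_uC_{u;\eta}^*C_{u;\eta}=(\eta,\eta)1.\label{star}
\end{gather}
The algebra $U_q(\g)$ acts on both sides of $\C_q[U]$ by $(X.a)(Y):=a(YX)$ and
$(a.X)(Y):=a(XY)$.

We shall apply the following form of Frobenius reciprocity twice.
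\begin{Lem}\label{reciprocity}
Let $M,N$ be modules and $\Lambda\in P_+$. Every $U_q(\mathfrak{b}_+)$-linear
map $\varphi\colon M\otimes\C v_\Lambda\to N$ extends to a $U_q(\g)$-linear map
$M\otimes V(\Lambda)\to N$.
\end{Lem}
\begin{proof}
The formula $(Xg)(m):=\sum X_{(2)}g(\anti^{-1}(X_{(1)})m)$ makes $\Hom_\C(M,N)$
a module for which evaluation $M\otimes\Hom_\C(M,N)\to N$ is $U_q(\g)$-linear.
The element $g:=\varphi(\,\cdot\otimes v_\Lambda)$ satisfies
$Xg=\varphi(\,\cdot\otimes Xv_\Lambda)$ for $X\in U_q(\mathfrak{b}_+)$. By
{\bf (a)} there is a module map $V(\Lambda)\to\Hom_\C(M,N)$ with
$v_\Lambda\mapsto g$. Tensor it with $\mathrm{id}_M$ and compose with
evaluation.
\end{proof}

\section{The algebra $\C_q[U/K_S]$ and its factorization}
From now on we fix $S\subsetneq\{1,\ldots,r\}$ and put
\[
\lambda:=\sum_{i\notin S}\varpi_i,\qquad V:=V(\lambda).
\]
For $k\in\Z$ and $\beta\in P$ define
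\begin{align*}
\Gamma_k&:=\{a\in\C_q[U]\mid E_i.a=F_i.a=0\ (i\in S),\
K_j.a=q^{k(\lambda,\alpha_j)}a\ (\text{all }j)\},\\
\Gamma_{k,\beta}&:=\{a\in\Gamma_k\mid
a.K_j=q^{(\beta,\alpha_j)}a\ (\text{all }j)\}.
\end{align*}
By definition, the quantized algebra of functions on the flag manifold is
\[
\C_q[U/K_S]:=\Gamma_0.
\]
Elements of the spaces $\Gamma_{k,\beta}$ will be called \emph{homogeneous}.
The Hopf $*$-algebra axioms give
\[
\Gamma_k=\bigoplus_\beta\Gamma_{k,\beta},\qquad
\Gamma_{k,\beta}\Gamma_{l,\gamma}\subset\Gamma_{k+l,\beta+\gamma},\qquad
(\Gamma_{k,\beta})^*=\Gamma_{-k,-\beta}.
\]
By the Peter--Weyl decomposition, $\Gamma_{k,\beta}$ is the span of all
$C_{\xi;\eta}$ such that $\xi$ has weight $\beta$, while $\eta$ has weight
$k\lambda$ and is killed by $E_i$ and $F_i$ for $i\in S$.

Put $c_v:=C_{v;v_\lambda}$ for $v\in V$. Since $F_iv_\lambda=0$ for $i\in S$,
we have $c_v\in\Gamma_{1,\nu}$ for $v\in V_\nu$. Fix an orthonormal basis
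$\E\ni v_\lambda$ of $V$ consisting of weight vectors, and write $\wt(w)$ for
the weight of $w\in\E$. For a word $J=(w_1,\ldots,w_k)\in\E^k$ put
$c_J:=c_{w_1}\cdots c_{w_k}$. By \eqref{star},
\begin{equation}\label{unit}
\sum_{J\in\E^k}c_J^*c_J=1\qquad(k\geq1).
\end{equation}

\begin{Prop}\label{commutation}
For $v\in V_\nu$ and $a\in\Gamma_{k,\beta}$ we have
\[
c_va-q^{(\nu,\beta)-k(\lambda,\lambda)}ac_v\in
\sum_{w\in\E,\ \wt(w)<\nu}\Gamma_kc_w.
\]
\end{Prop}
\begin{proof}
Let $M$ be a module. The map
$\eta\otimes v_\lambda\mapsto q^{(\lambda,\gamma)}v_\lambda\otimes\eta$
($\eta\in M_\gamma$) is $U_q(\mathfrak{b}_+)$-linear, because
$E_i(\eta\otimes v_\lambda)=E_i\eta\otimes v_\lambda$ and
$E_i(v_\lambda\otimes\eta)=q^{(\lambda,\alpha_i)}v_\lambda\otimes E_i\eta$.
Lemma \ref{reciprocity} extends it to a module map
$R\colon M\otimes V\to V\otimes M$. We claim that
\begin{equation}\label{triangular}
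R(\eta\otimes v)\in q^{(\nu,\gamma)}v\otimes\eta+V_{>\nu}\otimes M
\qquad(\eta\in M_\gamma,\ v\in V_\nu),
\end{equation}
where $V_{>\nu}:=\bigoplus_{\mu>\nu}V_\mu$. This is true for $v=v_\lambda$. If
it holds for $v$ and all $\eta$, then modulo $V_{>\nu-\alpha_i}\otimes M$ we
have
\[
R(\eta\otimes F_iv)=F_iR(\eta\otimes v)-R(F_i\eta\otimes K_i^{-1}v)
\equiv q^{(\nu-\alpha_i,\gamma)}F_iv\otimes\eta.
\]
As $V=U^-v_\lambda$, the claim follows.

We may assume that $a=C_{\xi;\eta}$ with $\xi\in M_\beta$ and
$\eta\in M_{k\lambda}$ as in the description of $\Gamma_{k,\beta}$ above. Since
$R$ is a module map,
\[
q^{k(\lambda,\lambda)}c_va=C_{v\otimes\xi;R(\eta\otimes v_\lambda)}
=C_{R^*(v\otimes\xi);\eta\otimes v_\lambda}.
\]
By \eqref{triangular}, the adjoint $R^*$ satisfies
$R^*(v\otimes\xi)\in q^{(\nu,\beta)}\xi\otimes v+M\otimes V_{<\nu}$. Now use
\eqref{product} and the fact that $C_{\xi';\eta}\in\Gamma_k$ for all
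$\xi'\in M$.
\end{proof}

Let $B_\Lambda:=\{C_{v;v_\Lambda}\mid v\in V(\Lambda)\}$. The \emph{factorized
$*$-algebra} $A_S$ of \cite{SD} is the linear span of the products
$(B_\Lambda)^*B_\Lambda$, where $\Lambda\in P_+$ and $(\Lambda,\alpha_i)=0$ for
$i\in S$. For such $\Lambda$, both factors are killed by the left action of
$E_i$ and $F_i$ ($i\in S$), and their left weights are opposite. Hence
$A_S\subset\C_q[U/K_S]$.

\begin{Thm}\label{factorization}
We have
\[
\C_q[U/K_S]=A_S=\spn\{c_I^*c_J\mid I,J\in\E^k,\ k\geq1\}.
\]
\end{Thm}
\begin{proof}
Let $M$ be a module, let $\xi\in M$, and let $\eta\in M_0$ be killed by $E_i$
and $F_i$ for $i\in S$. Choose $k\geq1$ with $E_i^{k+1}\eta=0$ for all $i$, and
put $\Lambda:=k\lambda$. Then $E_i^{(\Lambda,\alpha_i^\vee)+1}\eta=0$ for every
$i$, the exponent being $1$ if $i\in S$ and $k+1$ otherwise. By {\bf (c)} there
is a $U^+$-linear map $\psi\colon V(\Lambda)^*\to M$ with
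$\psi(f_\Lambda)=\eta$. It raises weights by $\Lambda$, so
$f\otimes v_\Lambda\mapsto\psi(f)$ is $U_q(\mathfrak{b}_+)$-linear. Lemma
\ref{reciprocity} gives a module map
\[
\Phi\colon V(\Lambda)^*\otimes V(\Lambda)\to M,\qquad
\Phi(f_\Lambda\otimes v_\Lambda)=\eta.
\]
Choose finitely many $u_j,w_j\in V(\Lambda)$ such that
$(\Phi(f\otimes u),\xi)=\sum_jf(u_j)(u,w_j)$ for all $f$ and $u$. By
\eqref{star} we have $(Xf_\Lambda)(u_j)=C_{u_j;v_\Lambda}^*(X)$, and therefore
\[
C_{\xi;\eta}=\sum_jC_{u_j;v_\Lambda}^*C_{w_j;v_\Lambda}\in
\spn\,(B_{k\lambda})^*B_{k\lambda}.
\]
This proves the first equality. It also proves the second, because
$v_\lambda^{\otimes k}$ generates a copy of $V(k\lambda)$ in $V^{\otimes k}$,
so that $B_{k\lambda}$ is spanned by the $c_J$ with $J\in\E^k$.
\end{proof}

\section{The $*$-representations $\pi_\sigma$}
All $*$-representations are unital and act by bounded operators on a Hilbert
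space. The matrix coefficients $t_{ab}=C_{u_a;u_b}$ of the two-dimensional
module of $U_q(\mathfrak{sl}_2)$, taken in a suitable orthonormal weight basis
$u_1,u_2$ with $u_1$ highest, generate $\C_q[SU(2)]$. The standard
$*$-representation $\pi_q$ of this algebra on $l_2(\Z_+)$ is given on the
standard basis by
\[
\pi_q(t_{11})e_j=\sqrt{1-q^{2j}}\,e_{j-1},\qquad \pi_q(t_{21})e_j=q^je_j,
\]
together with $t_{22}=t_{11}^*$ and $t_{12}=-qt_{21}^*$. Let
$U_i\simeq U_{q_i}(\mathfrak{sl}_2)$ be generated by $E_i,F_i,K_i^{\pm1}$.
Restriction of functionals to $U_i$, followed by $\pi_{q_i}$, is a
$*$-representation $\pi_i$ of $\C_q[U]$. For $\sigma\in W$ choose a reduced
expression $\sigma=s_{i_1}\cdots s_{i_l}$, and use the coproduct to define
\[
\pi_\sigma:=\pi_{i_1}\otimes\cdots\otimes\pi_{i_l}
\quad\text{on } l_2(\Z_+)^{\otimes l}.
\]
For $l=0$ this is the counit.

The stabilizer of $\lambda$ in $W$ is $W_S:=\langle s_i\mid i\in S\rangle$. Let
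$W^S$ consist of the shortest elements of the cosets $\sigma W_S$, so that
$\sigma\mapsto\sigma\lambda$ is a bijection $W^S\to W\lambda$. By {\bf (b)},
$\E$ contains exactly one vector $v_{\sigma\lambda}$ of weight
$\sigma\lambda$. Put $D_\sigma:=U^+v_{\sigma\lambda}$. This space is spanned by
vectors of weights $\geq\sigma\lambda$.

\begin{Prop}[Soibel'man]\label{explicit}
Let $\sigma=s_{i_1}\cdots s_{i_l}\in W^S$ be as above.\\
{\bf (i)} If $v\in V$ is orthogonal to $D_\sigma$, then $\pi_\sigma(c_v)=0$.\\
{\bf (ii)} There are integers $m_1,\ldots,m_l\geq1$ and a scalar $z$ with
$|z|=1$ such that
\[
\pi_\sigma(c_{v_{\sigma\lambda}})=
z\,\pi_{q_{i_1}}(t_{21})^{m_1}\otimes\cdots\otimes\pi_{q_{i_l}}(t_{21})^{m_l}.
\]
\end{Prop}
\begin{proof}
We use induction on $l$, the case $l=0$ being clear. Write $i:=i_1$ and
$\sigma=s_i\sigma'$. Then $\sigma'\in W^S$ and $\sigma'^{-1}\alpha_i>0$. Thus
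$m:=(\sigma'\lambda,\alpha_i^\vee)$ is non-negative, and $m\neq0$ because
$\sigma\lambda\neq\sigma'\lambda$. For $n\geq1$ the vector
$\sigma'\lambda+n\alpha_i$ is longer than $\lambda$, so it is not a weight of
$V$. Hence $v_{\sigma'\lambda}$ is the highest weight vector of an irreducible
$U_i$-module of dimension $m+1$, whose lowest weight vector is
$v_{\sigma\lambda}$. In particular $D_{\sigma'}\subset D_\sigma$ and
$F_iv_{\sigma\lambda}=0$. By the relation for $E_jF_i-F_iE_j$, the latter
implies that $D_\sigma$ is $U_i$-stable.

By \eqref{product} and {\bf (i)} for $\sigma'$,
\[
\pi_\sigma(c_v)=\sum_u\pi_i(C_{v;u})\otimes\pi_{\sigma'}(c_u),
\]
where $u$ runs through an orthonormal weight basis of $D_{\sigma'}$ containing
$v_{\sigma'\lambda}$. The factor $\pi_i(C_{v;u})$ vanishes if $v\perp U_iu$.
Since $U_iu\subset D_\sigma$, we obtain {\bf (i)}.

For $v=v_{\sigma\lambda}$, a non-zero term requires the weight of $u$ to lie in
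$\sigma'\lambda+\Z\alpha_i$. This weight is also $\geq\sigma'\lambda$, so
$u=v_{\sigma'\lambda}$. Realize the $(m+1)$-dimensional $U_i$-module inside
$(\C^2)^{\otimes m}$, with extreme weight vectors $u_1^{\otimes m}$ and
$u_2^{\otimes m}$. We see that $C_{v;u}$ restricts on $U_i$ to $t_{21}^m$, up to
a scalar of modulus one. This gives {\bf (ii)}.
\end{proof}

\section{Classification of the $*$-representations of $\C_q[U/K_S]$}
Let $\tau$ be a $*$-representation of $\C_q[U/K_S]=\Gamma_0$ on a Hilbert space
$H\neq0$. We do not assume that $\tau$ is irreducible.
\begin{Def}
A vector $v\in\E$ is called leading for $\tau$ if $\tau(\Gamma_{-1}c_v)\neq0$,
while $\tau(\Gamma_{-1}c_w)=0$ for all $w\in\E$ with $\wt(w)<\wt(v)$.
\end{Def}
Leading vectors exist, by \eqref{unit} with $k=1$. Fix one, say $v$ of weight
$\nu$, and put
\[
c:=c_v,\qquad L:=\tau(c^*c),\qquad
\chi(a):=q^{(\nu,\beta)-k(\lambda,\lambda)}\quad(a\in\Gamma_{k,\beta}).
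\]
The operator $L$ is selfadjoint. The number $\chi(a)$ depends only on the degree
$(k,\beta)$, and we have $\chi(ab)=\chi(a)\chi(b)$ and
$\chi(a^*)=\chi(a)^{-1}$.

\begin{Lem}
Let $k\in\Z$, let $x\in\Gamma_{-k}$, and let $y\in\Gamma_k$ be homogeneous. Then
\begin{equation}\label{key}
\tau(x\,cc^*y)=\chi(c)^{-1}\chi(y)^2\,\tau(xy)L.
\end{equation}
\end{Lem}
\begin{proof}
Let $a$ be homogeneous, and let $b$ lie in the space $\Gamma_n$ for which the
product in question belongs to $\Gamma_0$. Then
\[
\tau(b\,c\,a)=\chi(a)\,\tau(b\,a\,c),\qquad
\tau(c^*a\,b)=\chi(a)\,\tau(a\,c^*b).
\]
The first rule is Proposition \ref{commutation} multiplied on the left by $b$;
the error terms are killed by $\tau$ because $v$ is leading. The second rule is
the adjoint of the first, applied to $a^*$ and $b^*$. We may assume that $x$ is
homogeneous. Using the first rule with $a=c^*y$, and then the second with $a=x$
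and with $a=xy$, we find
\begin{align*}
\tau(x\,cc^*y)&=\chi(c^*y)\,\tau(x\,c^*yc)
=\chi(c^*y)\chi(x)^{-1}\,\tau(c^*xy\,c)\\
&=\chi(c^*y)\chi(y)\,\tau(xy\,c^*c).\qedhere
\end{align*}
\end{proof}

\begin{Prop}\label{vacuum}
We have $v=v_{\sigma\lambda}$ for some $\sigma\in W^S$. Moreover, there is a
unit vector $h\in H$ such that, for all $k\geq1$ and $I,J\in\E^k$,
\begin{equation}\label{state}
(\tau(c_I^*c_J)h,h)=
\begin{cases}
1&\text{if } I=J=(v,\ldots,v),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{Prop}
\begin{proof}
As $v$ is leading, $\tau(y^*c)\neq0$ for some homogeneous $y\in\Gamma_1$. Then
$\tau(y^*cc^*y)=\tau(y^*c)\tau(y^*c)^*\neq0$, so $L\neq0$ by \eqref{key}. Taking
$x=c^*$ and $y=c$ in \eqref{key} gives $L^2=\chi(c)L^2$. Hence $\chi(c)=1$, that
is, $(\nu,\nu)=(\lambda,\lambda)$. By {\bf (b)} this proves the first
assertion. Again by {\bf (b)}, the weight of any $w\in\E\setminus\{v\}$ differs
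from $\nu$ and is no longer than $\nu$. Thus $(\nu,\wt(w))<(\lambda,\lambda)$,
and
\[
\kappa:=\min_{w\in\E\setminus\{v\}}\chi(c_w)^2>1.
\]

Taking $x=y=1$ in \eqref{key} now gives $\tau(cc^*)=L$. The case $x=1$ therefore
reads
\begin{equation}\label{shift}
L\tau(a)=\chi(a)^2\,\tau(a)L\qquad(a\in\Gamma_0\text{ homogeneous}),
\end{equation}
while $k$ successive applications of \eqref{key} yield
\begin{equation}\label{iterate}
\tau(c_I^*c^k)\,\tau\bigl((c^*)^kc_J\bigr)=\chi(c_J)^{2k}\,\tau(c_I^*c_J)L^k
\qquad(I,J\in\E^k).
\end{equation}

Let $H_0$ be the spectral subspace of $L$ for the set
$Z:=\{t\in\mathbb{R}\mid |t|>\|L\|/\kappa\}$. Then $H_0\neq0$ and $LH_0=H_0$.
Suppose that $J\neq(v,\ldots,v)$, and put $T:=\tau((c^*)^kc_J)$. By
\eqref{shift} we have $LT=\theta TL$ with $\theta=\chi(c_J)^2\geq\kappa$. So $T$
maps $H_0$ into the spectral subspace of $L$ for $\theta Z$. That subspace is
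zero, since $|t|>\|L\|$ on $\theta Z$. Now \eqref{iterate} shows that
\[
\tau(c_I^*c_J)H_0=0\qquad\bigl(I,J\in\E^k,\ J\neq(v,\ldots,v)\bigr).
\]
Let $h\in H_0$ be any unit vector. The last formula gives \eqref{state} when
$J\neq(v,\ldots,v)$ and, on taking adjoints, when $I\neq(v,\ldots,v)$. The
remaining case follows from \eqref{unit}.
\end{proof}

We can now prove the main theorem.
\begin{Thm}\label{main}
Let $S\subsetneq\{1,\ldots,r\}$ be arbitrary.\\
{\bf (i)} The restrictions of the $\pi_\sigma$ \textup{(}$\sigma\in W^S$\textup{)}
to $A_S=\C_q[U/K_S]$ are irreducible and mutually inequivalent.\\
{\bf (ii)} Every $*$-representation of $A_S=\C_q[U/K_S]$ is an orthogonal direct
sum of copies of these. In particular, every irreducible one is unitarily
equivalent to exactly one of them.
\end{Thm}
\begin{proof}
{\bf (i)} Let $\sigma\in W^S$ have length $l$, and put
$N:=\pi_\sigma(c_{v_{\sigma\lambda}})$. By Proposition
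\ref{explicit}{\bf (ii)}, $N$ is diagonal and injective, and $\|Nh\|=\|h\|$ holds
only for multiples $h$ of $e_0^{\otimes l}$.

Let $\tau$ be the restriction of $\pi_\sigma|_{\Gamma_0}$ to a non-zero closed
invariant subspace $H$. Since $N^*N$ is injective,
$\tau(\Gamma_{-1}c_{v_{\sigma\lambda}})\neq0$. By Proposition
\ref{explicit}{\bf (i)}, $\tau(\Gamma_{-1}c_w)=0$ unless
$\wt(w)\geq\sigma\lambda$. So $v_{\sigma\lambda}$ is the only leading vector for
$\tau$. Equivalent representations have the same leading vectors, whence the
$\pi_\sigma$ are mutually inequivalent.

By \eqref{state} with $k=1$, the subspace $H$ contains a unit vector $h$ with
$\|Nh\|=1$. Therefore $e_0^{\otimes l}\in H$. As $H^\perp$ is invariant too and
does not contain $e_0^{\otimes l}$, it is zero. Thus $\pi_\sigma$ is irreducible
on $\Gamma_0$.

{\bf (ii)} Let $\tau$ be any non-zero $*$-representation of $\Gamma_0$, and take
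$\sigma$ and $h$ from Proposition \ref{vacuum}. We have just seen that
$v_{\sigma\lambda}$ is also leading for $\pi_\sigma$, so $\pi_\sigma$ has a unit
vector $h'$ satisfying the same formula \eqref{state}. By Theorem
\ref{factorization},
\[
(\tau(a)h,h)=(\pi_\sigma(a)h',h')\qquad(a\in\Gamma_0).
\]
The vector $h'$ is cyclic by {\bf (i)}. Hence $\pi_\sigma(a)h'\mapsto\tau(a)h$
extends to an isometric intertwiner from $\pi_\sigma$ into $\tau$. So every
non-zero $*$-representation contains some $\pi_\sigma$. Consequently the sum of a
maximal orthogonal family of such subrepresentations has zero orthogonal
complement.
\end{proof}

Recall that the universal $C^*$-norm of an element of a $*$-algebra is the
supremum of its norms in all $*$-representations. Let $C_q(U/K_S)$ be the
completion of $\C_q[U/K_S]$ in the universal $C^*$-norm of $\C_q[U]$.
\begin{Cor}
For $a\in\C_q[U/K_S]$, the universal $C^*$-norms of $a$ in $\C_q[U]$ and in
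$\C_q[U/K_S]$ are both equal to $\max_{\sigma\in W^S}\|\pi_\sigma(a)\|$. Theorem
\ref{main} also holds for the $C^*$-algebra $C_q(U/K_S)$.
\end{Cor}
\begin{proof}
The maximum is at most the first norm, since the $\pi_\sigma$ are defined on
$\C_q[U]$. The first norm is at most the second, by restriction. The second
equals the maximum by Theorem \ref{main}{\bf (ii)}. It follows that every
$*$-representation of $\C_q[U/K_S]$ extends by continuity to $C_q(U/K_S)$, with
the same invariant subspaces and intertwiners.
\end{proof}

\end{document}
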